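\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\hh}{\hat h}
\newcommand{\vep}{\varepsilon}
\newcommand{\adeg}{\widehat{\deg}}
\newcommand{\ov}{\overline}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{$\qquad\blacksquare$\medskip}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

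\title[Height growth of subvarieties]{Height growth of subvarieties under self-maps of semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growth of the height of a subvariety $V$ under iteration of a dominant self-morphism of a semiabelian variety over $\Qb$. The growth rate is the higher arithmetic degree of Dang, Ghioca, Hu, Lesieutre and Satriano.

For these maps we prove their conjecture that the rate exists, and we compute it for every $V$. It is the product of $\dim V$ multipliers tangent to $V$ and of one multiplier normal to $V$. This decides exactly when their higher dimensional Kawaguchi--Silverman formula, which is false in general, holds. In particular it holds for all proper positive dimensional subvarieties of simple abelian varieties. The proof rests on an extension of the Bogomolov conjecture to degenerate canonical heights with real coefficients.
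\end{abstract}
\maketitle

\section{Introduction}
\label{sI}

A basic question of arithmetic dynamics is how fast heights grow under iteration. For a point with Zariski dense orbit, Kawaguchi and Silverman \cite{KS1} conjectured that the rate is the first dynamical degree of the map. This is known for monomial maps \cite{Si}, for isogenies of abelian varieties \cite{KS2} and, more generally, for all self-morphisms of semiabelian varieties \cite{MS}. Much less is known when the point is replaced by a subvariety.

Let $f$ be a dominant rational self-map of a projective variety $Y$ over $\Qb$, let $\ov E$ be an arithmetically ample hermitian line bundle on a model of $Y$, and let $V$ be an irreducible subvariety of dimension $k$ with well defined orbit. Dang, Ghioca, Hu, Lesieutre and Satriano \cite{DGHLS} consider the degree and the height of the cycle $f^n_*V$,
\[
\deg_k(f^n;V)=(f^{n*}E)^k\cdot V,\qquad \adeg_{k+1}(f^n;V)=(f^{n*}\ov E)^{k+1}\cdot V,
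\]
and their growth rates
\begin{equation}
\label{rates}
\lambda_k(f;V)=\lim_{n\to\infty}\deg_k(f^n;V)^{1/n},\qquad
\alpha_{k+1}(f;V)=\lim_{n\to\infty}\adeg_{k+1}(f^n;V)^{1/n}.
\end{equation}
They conjectured that these limits exist and do not depend on $\ov E$. They also conjectured that if $V$ has Zariski dense orbit, then
\begin{equation}
\label{hKS}
\alpha_{k+1}(f;V)=\max\{\lambda_k(f),\lambda_{k+1}(f)\},
\end{equation}
where $\lambda_j(f)$ are the dynamical degrees of $f$. Song \cite{So} proved that the right side of (\ref{hKS}) bounds the upper limit, and gave a counterexample to the equality. Finer upper bounds for the arithmetic degrees of the map itself were obtained by Hu and Song \cite{HS}. These results leave open both the existence of the limits (\ref{rates}) and their value.

The value is a delicate matter even for the simplest maps. If $f$ is multiplication by $2$ on an abelian variety, then $\alpha_{k+1}(f;V)$ is $4^k$ or $4^{k+1}$, and to decide which is to prove the Bogomolov conjecture \cite{Ul,Z3}.

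In this paper we solve both problems for all dominant self-morphisms of a semiabelian variety $G$ and all subvarieties $V\subset G$. For an isogeny we show (Theorem \ref{main}, Section \ref{sMain}) that
\begin{equation}
\label{formula}
\lambda_k(f;V)=\mu_1\cdots\mu_k,\qquad \alpha_{k+1}(f;V)=\mu_1\cdots\mu_k\,\nu .
\end{equation}
Here $\mu_1,\dots,\mu_k$ are the rates at which the derivative of $f$ expands a general tangent space of $V$. The number $\nu$ is the larger of $1$ and the top rate of expansion normal to $V$ inside the algebraic subgroup generated by $V$. Rates in abelian directions are squared. For $k=0$ this recovers the known results on points.

Formula (\ref{formula}) gives a necessary and sufficient condition for (\ref{hKS}). In Section \ref{sMax} we check it for all geometrically nondegenerate subvarieties, and for all subvarieties other than torsion cosets when $f$ is a monomial map with full Galois group. We also show that excluding cosets is not enough to repair (\ref{hKS}) in general.

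Our method is to reduce the computation to minimizing the height of $f^n(x)$ over Zariski dense sets of points $x\in V$. The expanding directions of $f$ are usually irrational. The main term of this height is therefore a degenerate height with real coefficients, which is not pulled back from an ample height on any quotient of $G$. The central result (Theorem \ref{bog}, Section \ref{sE}) determines when such a height has essential minimum zero. For nondegenerate heights it is the Bogomolov conjecture for semiabelian varieties \cite{Z1,Ul,Z3,DP,Ku2}. Quantitative bounds for ample heights on tori and abelian varieties, including bounds for images under isogenies, are studied in \cite{AD,Ga,CVV}; we do not use them.

Several ideas in the proof come from earlier work. The treatment of real homomorphisms by the theorems of Ax and Siu follows Habegger \cite{Ha} and K\"uhne \cite{Ku1}. In the abelian case we compare two equidistribution measures, as in \cite{SUZ,Ul,Z3}. For nonsplit extensions we use K\"uhne's observation \cite{Ku2} that a linear gain in the toric direction outweighs a quadratic loss; see also \cite{LY}.

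Section \ref{sD} recalls canonical heights, carries out the reduction and states the main theorem. The proofs occupy Section \ref{sE}. Maps with a translation part are treated in Appendix \ref{aA}, and two standard facts are proved in Appendix \ref{aB}.

\section{Arithmetic degrees}
\label{sD}

Varieties are irreducible and defined over $\Qb\subset\IC$. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\sim b$ if $a\lesssim b\lesssim a$. For sequences, $a_n\approx b_n$ means that $n^{-C}b_n\le a_n\le n^Cb_n$ for all $n\ge2$. The essential minimum of a function $F$ on $V(\Qb)$ is
\[
\ess_V(F)=\inf\{\theta:\ \{x\in V(\Qb):F(x)\le\theta\}\text{ is Zariski dense in }V\}.
\]

We use Zhang's adelic $\IQ$-line bundles \cite{Z2} over a sufficiently large number field $K\not\subset\IR$. Heights and intersection numbers are normalized so as not to depend on $K$. We put $n_v=[K_v:\IQ_v]/[K:\IQ]$ and denote by $v_0$ the place given by $K\subset\IC$. Intersection numbers on $V$ are computed on any compactification on which all the bundles are defined. We write $\ov N+c$ for $\ov N$ with its archimedean metrics rescaled so that heights increase by $c$. A bundle is {\em nef} if it is semipositive and all algebraic points have nonnegative height. Intersection numbers of nef bundles are nonnegative on every subvariety.

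\subsection{Canonical heights}
\label{sH}
Let $G$ be a semiabelian variety of dimension $d$,
\[
0\longrightarrow T\longrightarrow G\stackrel{\pi}{\longrightarrow}X\longrightarrow0,
\qquad M=\Hom(T,\Gm),\qquad \fg=\Lie G(\IC).
\]
Fix an ample symmetric line bundle $L$ on $X$. We identify $Q\in\NS(X)_\IR$ with a hermitian form on $\Lie X$, and denote by $\omega_Q$ the corresponding invariant $(1,1)$-form. Thus $Q=L(S\,\cdot,\cdot)$ for a Rosati symmetric $S\in\End(X)_\IR$, and $Q$ is nef if and only if it is semipositive. The N\'eron--Tate form $\hh_Q$ on $X(\Qb)\otimes\IR$ is linear in $Q$, nonnegative for nef $Q$ and positive definite for ample $Q$. It satisfies $\hh_{u^*Q}=\hh_Q\circ u$ for $u\in\End(X)_\IR$. For rational ample $Q$, the canonically metrized symmetric bundle $\ov Q$ is nef.

We recall the toric part of the theory from \cite{CL,Ku2}. The push-out of $G$ along $\chi\in M$ is the $\Gm$-torsor of a bundle $P_\chi\in\Pic^0(X)$. It is compactified by two disjoint, numerically equivalent sections. Let $D(\chi)$ be the pull-back of their sum to a suitable normal compactification of $G$. This is a nef boundary divisor whose square is numerically zero.

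The canonical metric of $P_\chi$ gives continuous homomorphisms $g_{\chi,v}:G(\ov K_v)\to\IR$ extending $\log|\chi|_v$. They are additive in $\chi$ and compatible with homomorphisms of semiabelian varieties. We define $g_{\ell,v}$ for $\ell\in M_\IR$ by linearity. For $x\in G(\Qb)$, summing over the places of a field of definition of $x$, we put
\[
h_\ell(x)=\sum_v n_v|g_{\ell,v}(x)|,\qquad p_\ell(\pi x)=\sum_v n_v\,g_{\ell,v}(x).
\]
Up to sign, $p_\chi$ is the N\'eron--Tate height of $P_\chi$. So $p_\ell$ is a linear form on $X(\Qb)\otimes\IR$ with $p_\ell^2\lesssim|\ell|^2\hh_L$. It vanishes identically only if $\ell$ is a real combination of characters that extend to $G$.

The Green functions $|g_{\chi,v}|$ define a semipositive bundle $\ov D(\chi)$. Its height is $h_\chi$ on $G$, and is at least $-|p_\chi|\circ\pi$ on the boundary. Hence for $\chi_j\in M_\IQ$ and rational ample $Q$,
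\begin{equation}
\label{nef}
\sum_j\ov D(\chi_j)+\pi^*\ov Q+c\quad\text{is nef whenever}\quad\sum_j|p_{\chi_j}|\le\hh_Q+c.
\end{equation}
Fix a basis $e_i$ of $M$ and a large constant $c_0$, and put
\[
h=\sum_i h_{e_i}+\hh_L\circ\pi,\qquad \ov H=\sum_i\ov D(e_i)+\pi^*\ov L+c_0 .
\]
Then $\ov H$ is nef, and $H$ is ample on the standard compactification of $G$.

\subsection{Reduction to the essential minimum}
From now on $Y$ is any normal projective compactification of $G$, and $V\subset G$ is a closed subvariety of dimension $k$.

\begin{prop}
\label{reduce}
Let $f:G\to G$ be a finite morphism. Then, uniformly in $n$,
\[
\deg_k(f^n;V)\sim(f^{n*}H)^k\cdot V,\qquad
\adeg_{k+1}(f^n;V)\sim\deg_k(f^n;V)\,\bigl(1+\ess_V(h\circ f^n)\bigr).
\]
\end{prop}

The proof is given in Appendix \ref{aB}. Apart from the growth of degrees, we are thus left with the minimization problem
\begin{equation}
\label{minprob}
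\ess_V(h\circ f^n),\qquad n\to\infty .
\end{equation}

\subsection{Arithmetic degrees of isogenies}
\label{sMain}
Write $g_\ell=g_{\ell,v_0}$. There is a unique complex linear form $z_\ell$ on $\fg$ with $g_\ell\circ\exp=\operatorname{Re}z_\ell$. These forms and $d\pi$ give a splitting
\begin{equation}
\label{split}
\fg=\Hom(M,\IC)\oplus\Lie X,
\end{equation}
which is respected by all homomorphisms of semiabelian varieties.

Let $f:G\to G$ be an isogeny. To an eigenvalue $\sigma$ of $df$ we attach the {\em multiplier} $|\sigma|$ on the first summand of (\ref{split}), and $|\sigma|^2$ on the second. Let $\rho_1\ge\dots\ge\rho_d$ be the multipliers. For $t>0$ let $\fg_{<t}$ be the sum of the generalized eigenspaces with multiplier less than $t$.

We regard the tangent space at a smooth point $x\in V(\IC)$ as a subspace of $\fg$, and put
\[
r_t(V)=\max_x\ \dim\,(T_xV+\fg_{<t})/\fg_{<t}.
\]
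Let $G_V$ be the identity component of the smallest algebraic subgroup containing $V$.

\begin{defin}
The tangent multipliers and the normal multiplier of $V$ are
\[
\mu_i=\max\{t:r_t(V)\ge i\}\quad(1\le i\le k),\qquad
\nu=\max\bigl(\{1\}\cup\{t:r_t(V)<r_t(G_V)\}\bigr).
\]
\end{defin}

\begin{thm}
\label{main}
For every isogeny $f$ of $G$ and every subvariety $V\subset G$ of dimension $k$,

i) $\deg_k(f^n;V)\approx(\mu_1\cdots\mu_k)^n$;

ii) $1+\ess_V(h\circ f^n)\approx\nu^n$;

iii) $\adeg_{k+1}(f^n;V)\approx(\mu_1\cdots\mu_k\,\nu)^n$.

\noindent
In particular the limits (\ref{rates}) exist, do not depend on $Y$ or $\ov E$, and are given by (\ref{formula}).
\end{thm}

No assumption is made on the orbit of $V$. The theorem is proved in Section \ref{sPM}.

\section{The essential minimum of a degenerate height}
\label{sE}

The heights that arise in (\ref{minprob}) are of the following kind.

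\begin{defin}
A gauge on $G$ is a pair $q=(\Lambda,Q)$, where $\Lambda\subset M_\IR$ is a real subspace and $Q\in\NS(X)_\IR$ is nef. It is admissible if $p_\ell^2\lesssim\hh_Q$ for each $\ell\in\Lambda$. Its height and its kernel are
\[
h_q=\sum_j h_{\ell_j}+\hh_Q\circ\pi,\qquad
\fk_q=\{\xi\in\fg:\ z_\ell(\xi)=0\text{ for }\ell\in\Lambda,\ Q(d\pi\,\xi)=0\},
\]
where $\ell_j$ is a basis of $\Lambda$. Its rank on $V$ is $r_q(V)=\max_x\dim\,(T_xV+\fk_q)/\fk_q$.
\end{defin}

A change of basis alters $h_q$ by a bounded factor, and $0\le h_q\lesssim h$. On a torus or an abelian variety every gauge is admissible. We always have $r_q(V)\le r_q(G_V)$.

\begin{thm}
\label{bog}
Let $q$ be an admissible gauge and $V\subset G$ a subvariety.

i) If $r_q(V)=r_q(G_V)$, then $\sup_{R\ge1}\ess_V(Rh_q+h)<\infty$. In particular $\ess_V(h_q)=0$.

ii) If $r_q(V)<r_q(G_V)$, then $\ess_V(h_q)>0$.
\end{thm}

For $h_q=h$, the hypothesis of ii) says that $V$ is not a torsion coset. The proof uses the following three results.

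\medskip
\textbf{I. Zhang's inequalities}

{\em Let $\ov N$ be semipositive on a projective variety $V$ of dimension $k$, with $N^k\cdot V>0$. Then}
\[
\ess_V(h_{\ov N})\ge\frac{\ov N^{k+1}\cdot V}{(k+1)\,N^k\cdot V},
\qquad\text{\em and, if $\ov N$ is nef,}\qquad
\ess_V(h_{\ov N})\le\frac{\ov N^{k+1}\cdot V}{N^k\cdot V}.
\]

For ample $N$ see \cite[Theorem 1.10]{Z2}. The general case follows by adding a small multiple of an ample bundle. Indeed $N$ is big, so an ample height is at most $Ch_{\ov N}+C'$ on a dense open set.

\medskip
\textbf{II. Siu's theorem}

{\em If $N$ and $N'$ are nef $\IQ$-divisors on a projective variety of dimension $k\ge1$ and $N^k>kN^{k-1}\cdot N'$, then $N-N'$ is big.}

See \cite[Theorem 2.2.15]{La}.

\medskip
\textbf{III. Ax's theorem}

{\em Let $B$ be a complex semiabelian variety, and let $U\subset\Lie B$ be a germ of complex submanifold at $0$ which is not contained in the Lie algebra of a proper semiabelian subvariety. Then the Zariski closure of $\{(\xi,\exp\xi):\xi\in U\}$ in $\Lie B\times B$ has dimension at least $\dim U+\dim B$.}

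See \cite{Ax} and \cite{Ki}.

\medskip
We also use the induction formula for arithmetic intersection numbers \cite{CT}, in the following form. Let $\ov N_1,\dots,\ov N_k$ be nef. Let $\ov D$ be a semipositive bundle with a section $s$ which is not identically zero on $V$ and has norm at most $1$ at all places. Then
\begin{equation}
\label{ind}
\ov D\,\ov N_1\cdots\ov N_k\cdot V\ \ge\ \ov N_1\cdots\ov N_k\cdot\operatorname{div}(s|_V)
-n_{v_0}\int_{V(\IC)}\log\|s\|\ c_1(\ov N_1)\cdots c_1(\ov N_k),
\end{equation}
and both contributions on the right are nonnegative.

\subsection{Algebraic structure of gauges}
\label{sG}
For a semiabelian subvariety $B\subset G$ we denote by $V/B$ the closure of the image of $V$ in $G/B$. Let $T_B$ be the toric part of $B$ and $X_B=\pi(B)$. Let $M^B_\IR\subset M_\IR$ be the annihilator of $T_B$, which is the space of real characters of the toric part of $G/B$. By (\ref{split}),
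\begin{equation}
\label{rB}
r_q(B)=\dim\Lambda/(\Lambda\cap M^B_\IR)+\rk Q|_{X_B}.
\end{equation}

\begin{lem}
\label{quot}
Let $q=(\Lambda,Q)$ be a gauge and $B\subset G$ a semiabelian subvariety. Then $Q=Q_1+Q_2$ with $Q_1,Q_2$ nef, $Q_1$ pulled back from $X/X_B$, and $\rk Q_2\le\rk Q|_{X_B}$, in such a way that the gauge $q/B=(\Lambda\cap M^B_\IR,Q_1)$ on $G/B$ has the following properties.

a) Its kernel is $(\fk_q+\Lie B)/\Lie B$, and $h_{q/B}(x+B)\lesssim h_q(x)$.

b) It is admissible if $q$ is admissible.
\end{lem}

\pf
Write $Q=L(S\,\cdot,\cdot)$ and let $\varpi\in\End(X)_\IQ$ be the $L$-orthogonal projector onto $X_B$. The nonnegative quadratic function $u\mapsto\tr\bigl((1-u)^\dagger S(1-u)\bigr)$ attains a minimum on $\varpi\End(X)_\IR$. Differentiating at a minimizer $u$ in the direction $w=\varpi S(1-u)$ gives $\tr(w^\dagger w)=0$, so $w=0$. This means that $(1-u)\xi$ is $Q$-orthogonal to $\Lie X_B$ for every $\xi$. Hence $Q=Q_1+Q_2$ with $Q_1=(1-u)^*Q$ and $Q_2=u^*Q$, and
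\[
Q_1(\xi)=\min_{\xi'\in\Lie X_B}Q(\xi+\xi').
\]
Thus $\ker Q_1=\ker Q+\Lie X_B$, and $Q_1=(1-\varpi)^*Q_1$ comes from $X/X_B$. The bound on $\rk Q_2$ holds because $u$ has image in $\Lie X_B$. Part a) now follows from (\ref{split}).

If $\ell\in\Lambda\cap M^B_\IR$, then $p_\ell$ vanishes on $X_B$. For admissible $q$ this gives
\[
p_\ell(y)^2=p_\ell((1-u)y)^2\lesssim\hh_Q((1-u)y)=\hh_{Q_1}(y).\qquad\blacksquare
\]

\begin{lem}
\label{rank}
For every gauge $q$,
\[
r_q(V)=\min_B\ \bigl(\dim V/B+r_q(B)\bigr),
\]
where $B$ runs over the semiabelian subvarieties of $G$.
\end{lem}

\pf
The image of a general $T_xV$ in $\fg/\Lie B$ has dimension $\dim V/B$. This gives the inequality $\le$.

There are only countably many $B$, even over $\IC$. We may therefore choose a smooth point $x\in V(\IC)$ at which the rank $r=r_q(V)$ is attained and at which every $V\cap(x+B)$ has local dimension $k-\dim V/B$. By the constant rank theorem,
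\[
U=\{\xi\in\fk_q:\ x+\exp\xi\in V\}
\]
is a manifold of dimension $k-r$ near $0$. Let $B$ be the smallest semiabelian subvariety whose Lie algebra contains this germ. The graph of $\exp$ over $U$ lies in $(\fk_q\cap\Lie B)\times Z$, where $Z$ is a component of $(V-x)\cap B$ through $0$. By Ax's theorem,
\[
\dim(\fk_q\cap\Lie B)+k-\dim V/B\ \ge\ k-r+\dim B,
\]
that is, $r\ge\dim V/B+r_q(B)$. \epf

Next we define mixed degrees with real coefficients. Consider a product $N_1\cdots N_k\cdot V$ in which each $N_i$ is either some $D(\chi)$ with $\chi\in M_\IQ$, or the pull-back of a nef class on $X$. It is nonnegative and invariant under translations of $V$. The boundary divisor $D(\chi)+D(\chi')-D(\chi+\chi')$ has a nonnegative Green function, so it is effective. The product is therefore a seminorm in each $\chi$, and it extends continuously to real characters.

We call the symbols $D(\ell)$, $\ell\in M_\IR$, and the nef classes $Q\in\NS(X)_\IR$ {\em elementary classes}. The {\em form} of such a class is the hermitian form $|z_\ell|^2$, respectively $Q\circ d\pi$, on $\fg$. We also view it as a $(1,1)$-form. In any product of elementary classes,
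\begin{equation}
\label{nil}
D(\ell)^2=0,\qquad Q^{\rk Q+1}=0 .
\end{equation}

\begin{lem}
\label{mixed}
Let $N_1,\dots,N_k$ be elementary classes.

a) Suppose that the wedge product of their forms is nonzero on $T_xV$ for a smooth point $x$. Then $N_1\cdots N_k\cdot V>0$. If moreover $g_\ell(x)=0$ for each factor $D(\ell)$, then $x$ is in the support of the measure
\begin{equation}
\label{meas}
\bigwedge_{N_i=D(\ell)}dd^c|g_\ell|\ \wedge\bigwedge_{N_i=Q}\pi^*\omega_Q\qquad\text{on }V(\IC).
\end{equation}

b) Let $q$ be a gauge. If the forms of more than $r_q(V)$ of the $N_i$ vanish on $\fk_q$, then $N_1\cdots N_k\cdot V=0$.
\end{lem}

\pf
a) Suppose first that the $g_\ell$ vanish at $x$. Near $x$ they are then the real parts of some of the functions of a holomorphic coordinate system on $V$. The current $dd^c|\operatorname{Re}w|$ is a positive multiple of $\delta_0(\operatorname{Re}w)\,i\,dw\wedge d\bar w$, which gives the assertion on the support.

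For rational classes the mixed degree is at least the mass of (\ref{meas}). These measures depend weakly continuously on the classes, by the continuity theorem of Bedford and Taylor. So the inequality persists for real classes, and the mixed degree is positive. The general case follows by translating $V$ by $-x$.

b) Write $q=(\Lambda,Q)$, and let $B$ attain the minimum in Lemma \ref{rank}. Each factor in question is either $D(\ell)$ with $\ell\in\Lambda$, or is bounded by a multiple of $Q=Q_1+Q_2$. Fix a basis $m_j$ of a complement of $\Lambda\cap M^B_\IR$ in $\Lambda$. By subadditivity we may assume that each of these factors is pulled back from $G/B$, or is one of the $D(m_j)$, or is $Q_2$.

If more than $\dim V/B$ of them are pulled back from $G/B$, the product vanishes by the projection formula and continuity. Otherwise more than $r_q(B)$ of them are of the other two kinds, and the product vanishes by (\ref{rB}) and (\ref{nil}). \epf

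Finally we need an arithmetic B\'ezout inequality. It is proved in Appendix \ref{aB}.

\begin{lem}
\label{bezout}
If $c_0$ is large enough in terms of $V$, then
$\ov N^{k+1}\cdot V\lesssim\ov N^{k+1}\ov H^{d-k}\cdot G$,
uniformly over all nef bundles $\ov N$ on compactifications of $G$.
\end{lem}

\subsection{Proof of Theorem \ref{bog}}
\label{sPB}
A torsion translate of $V$ lies in $G_V$. Torsion translations do not change $h_q$ or $h$, and the restriction of $q$ to $G_V$ is admissible. So we may assume that $V$ lies in no proper algebraic subgroup of $G$.

Let $\ell_j$ be a basis of $\Lambda$. For $0<\eta<1$ choose $\chi_j\in M_\IQ$ and $Q'\in\NS(X)_\IQ$ with
\[
|\chi_j-\ell_j|\le\eta,\qquad Q+\eta^2L\le Q'\le Q+\eta L .
\]
Then
\begin{equation}
\label{approx}
\Bigl|\sum_jh_{\chi_j}+\hh_{Q'}\circ\pi-h_q\Bigr|\lesssim\eta h .
\end{equation}
By admissibility, $\sum_j|p_{\chi_j}|\lesssim\hh_Q^{1/2}+\eta\,\hh_L^{1/2}\lesssim\hh_{Q'}^{1/2}$. So by (\ref{nef}) there is a constant $C_1$, independent of $\eta$, such that
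\begin{equation}
\label{Nst}
\ov N_{\sigma,\tau}=\sigma\sum_j\ov D(\chi_j)+\tau\,\pi^*\ov{Q'}+C_1\sigma^2/\tau
\end{equation}
is nef for all rational $\sigma,\tau>0$.

\subsubsection{Upper bound}
Let $a=\rk Q$ and $b=\dim\Lambda$, and assume that $r_q(V)=r_q(G)=a+b$. For an integer $R\ge1$ put
\[
\ov N=\ov N_{R,R^2}+\ov H .
\]
The torsion points of $G$ are Zariski dense and have $\ov N$-height $C_1+c_0$. We use Lemma \ref{bezout}, then the nefness of $\ov N-\ov H$, and then the first of Zhang's inequalities on $G$. This gives
\[
\ov N^{k+1}\cdot V\lesssim\ov N^{k+1}\ov H^{d-k}\cdot G\le\ov N^{d+1}\cdot G\lesssim N^d\cdot G,
\]
with constants independent of $R$ and $\eta$. By (\ref{nil}),
\[
\lim_{\eta\to0}N^d\cdot G=\Bigl(R\sum_jD(\ell_j)+R^2Q+H\Bigr)^d\cdot G\lesssim R^{2a+b}.
\]
On the other hand,
\[
\lim_{\eta\to0}N^k\cdot V\ge R^{2a+b}\,D(\ell_1)\cdots D(\ell_b)\,Q^aH^{k-a-b}\cdot V .
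\]
The last product is positive by Lemma \ref{mixed} a), because some $T_xV$ maps onto $\fg/\fk_q$ and the forms of the summands of $H$ have a positive definite sum.

For $\eta$ small in terms of $R$, the second of Zhang's inequalities now bounds $\ess_V(h_{\ov N})$ independently of $R$. For such $\eta$ we also have $h_{\ov N}\ge\frac12(Rh_q+h)$ on $G$, by (\ref{approx}). This proves i).

\subsubsection{Lower bound}
Assume that $\ess_V(h_q)=0$. We must show that $r_q(V)=r_q(G)$.

\medskip
\textbf{Reduction to full rank.}
Let $B$ attain the minimum in Lemma \ref{rank}. By Lemma \ref{quot}, the height $h_{q/B}$ has essential minimum zero on $V/B$, and
\[
r_{q/B}(G/B)=r_q(G)-r_q(B),\qquad r_{q/B}(V/B)\ge r_q(V)-r_q(B)=\dim V/B .
\]
The last inequality must be an equality. Replacing $(G,V,q)$ by $(G/B,V/B,q/B)$, we may therefore assume that
\begin{equation}
\label{full}
r_q(V)=k .
\end{equation}

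\medskip
\textbf{Reduction to the group of differences.}
Let $G'$ be the semiabelian subvariety generated by $V-V$. Then $V/G'$ is a point $P$ that lies in no proper algebraic subgroup of $G''=G/G'$, and $h_{q/G'}(P)=0$. We claim that the gauge $q/G'=(\Lambda'',Q'')$ is zero; compare \cite{KS2,Si}.

Let $y$ be the image of $P$ in the abelian part $X''$ of $G''$. The map $u\mapsto uy$ from $\End(X'')_\IQ$ to $X''(\Qb)\otimes\IQ$ is injective, and it stays injective over $\IR$. Taking a square root in $\End(X'')_\IR$, write $Q''=u^*L''$ with $L''$ ample. Then $\hh_{L''}(uy)=0$, so $u=0$ and $Q''=0$.

By admissibility $p_\ell=0$ for all $\ell\in\Lambda''$. Hence $\ell=\sum c_i\kappa_i$ with $c_i\in\IR$, where $\kappa_i$ is a basis of $\Hom(G'',\Gm)$. The equation $h_\ell(P)=0$ says that $\sum c_i\log|\kappa_i(P)|_v=0$ for all $v$. The numbers $\kappa_i(P)$ are multiplicatively independent, so by Dirichlet's $S$-unit theorem all $c_i$ vanish. This proves the claim.

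By Lemma \ref{quot} a) we obtain $r_q(G')=r_q(G)$. It remains to prove that
\begin{equation}
\label{goal}
r_q(G')\le k .
\end{equation}
We may assume $k\ge1$. For $x_0\in V$ and large $m$, the sum map $(V-x_0)^m\to G'$ is dominant. By generic smoothness,
\begin{equation}
\label{span}
\Lie G'=\sum_{x\in U}T_xV
\end{equation}
for every nonempty set $U$ of smooth points that is open in the complex topology.

\medskip
\textbf{Small points of bounded height.}
By (\ref{full}) and Lemma \ref{mixed} a), the degree $N_{1,1}^k\cdot V$ has a positive limit as $\eta\to0$, while $N_{1,1}^{k-1}H\cdot V$ stays bounded. By Siu's theorem there is a rational $\vep>0$ such that $N_{1,1}-\vep H$ is big on $V$ for all small $\eta$. Fix $\eta$ so small that the error in (\ref{approx}) is at most $\vep h/2$. Then $h\lesssim1+h_q$ on a dense open subset of $V$. Hence there is a constant $C_2$ such that the sets
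\[
\Sigma_j=\{x\in V(\Qb):\ h_q(x)\le1/j,\ h(x)\le C_2\},\qquad j\ge1,
\]
are all Zariski dense in $V$.

\medskip
\textbf{The abelian case.}
Suppose that $G=X$. Let $V^\circ\subset V(\IC)$ be the open set of smooth points $x$ such that $Q$ is positive definite on $T_xV$. Put $W=V\times V$ and $m=2k$. Choose points $w_j\in\Sigma_j\times\Sigma_j$ so that each proper closed subset of $W$ contains only finitely many of them.

For $s\in\{0,\frac12\}$ consider the nef class
\[
A_s(\xi,\xi')=(1-s)\bigl(Q(\xi)+Q(\xi')\bigr)+s\,Q(\xi-\xi')
\]
on $X\times X$. Its form $\omega_s$ is positive on $V^\circ\times V^\circ$, and $\hh_{A_s}(w_j)\to0$.

Let $\psi$ be a smooth real function with compact support in $V^\circ\times V^\circ$, and let $\psi[w]$ be its mean over the conjugates of $w$ over $K$. Take a rational ample class $A\ge A_s$ close to $A_s$, and multiply the metric of $\ov A|_W$ at $v_0$ by $e^{-\vep\psi}$. The result is semipositive for all small $|\vep|$, uniformly in $A$. We apply the first of Zhang's inequalities to it and expand in $\vep$. Since $\ov A^{m+1}\cdot W\ge0$, we get
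\[
\liminf_{j\to\infty}\bigl(\hh_A(w_j)+\vep n_{v_0}\psi[w_j]\bigr)\ \ge\
\vep n_{v_0}\frac{\int_W\psi\,\omega_A^m}{\int_W\omega_A^m}-O(\vep^2),
\]
uniformly in $A$. The points $w_j$ have bounded height, so $\limsup_j\hh_A(w_j)\to0$ as $A\to A_s$. Let $A\to A_s$, and then let $\vep\to0$ from both sides. This yields
\[
\lim_{j\to\infty}\psi[w_j]=\frac{\int_W\psi\,\omega_s^m}{\int_W\omega_s^m}.
\]
The left side does not depend on $s$. Therefore $\omega_{1/2}^m/\omega_0^m$ is constant on $V^\circ\times V^\circ$.

We compute this ratio at a point $(x,y)$. Choose $Q$-orthonormal bases of $T_xV$ and $T_yV$, and let $\Gamma$ be the matrix of $Q$-products between them. The ratio is
\[
\det\begin{bmatrix}I&-\frac12\Gamma\\-\frac12\Gamma^*&I\end{bmatrix}=\det\bigl(I-\tfrac14\Gamma\Gamma^*\bigr)\ \ge\ (3/4)^k,
\]
because $\|\Gamma\|\le1$. Equality holds exactly when $\Gamma$ is unitary, that is, when $T_xV$ and $T_yV$ have the same image in $\fg/\fk_q$. It holds for $x=y$, hence for all $x,y\in V^\circ$. Together with (\ref{span}) this gives (\ref{goal}). So ii) is proved for abelian varieties.

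\medskip
\textbf{The general case.}
Let $a=\rk Q$. The subvariety $V/T$ lies in no proper algebraic subgroup of $X$, and $\hh_Q$ has essential minimum zero on it. By ii) for abelian varieties, $T_xV\to\Lie X/\ker Q$ is onto for general $x$. Let $V^\circ$ be the open set of smooth points where this map is onto and $T_xV\cap\fk_q=0$. The kernels $F_x$ of these maps form a holomorphic bundle of rank $b=k-a$ on $V^\circ$. Define
\[
\zeta:\fg\to\Hom_\IR(\Lambda,\IC),\quad\zeta(\xi)(\ell)=z_\ell(\xi),
\]
and
\[
\gamma:V^\circ\to\Hom_\IR(\Lambda,\IR),\quad\gamma(x)(\ell)=g_\ell(x).
\]
The map $\zeta$ is injective on $F_x$. We claim that
\begin{equation}
\label{radial}
\gamma(x)\in\zeta(F_x)\qquad\text{for all }x\in V^\circ .
\end{equation}

Suppose that (\ref{radial}) fails at $x$. Then $\gamma(x)\neq0$ and $\zeta(F_x)\cap\IC\gamma(x)=0$. So the forms $z_\ell$ with $\ell\in\ker\gamma(x)$ span the dual of $F_x$. We can thus choose the basis $\ell_0,\ell_1,\dots$ of $\Lambda$ in such a way that
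\[
g_{\ell_0}(x)\ne0,\qquad g_{\ell_1}(x)=\dots=g_{\ell_b}(x)=0,
\]
and $z_{\ell_1},\dots,z_{\ell_b}$ are independent on $F_x$. Let $0\le\psi\le1$ be a continuous function with compact support in $V^\circ$ and with $\psi(x)=1$. By Lemma \ref{mixed} a),
\[
J=\int_{V^\circ}\psi\,|g_{\ell_0}|\ dd^c|g_{\ell_1}|\wedge\dots\wedge dd^c|g_{\ell_b}|\wedge\pi^*\omega_Q^a>0 .
\]

For rational $0<\delta<1$ let $\ov N=\ov N_{\delta,1}$ be the nef bundle (\ref{Nst}) for this basis. Expand one factor of $\ov N^{k+1}$ and apply (\ref{ind}) to the canonical section of each $\ov D(\chi_j)$. All terms are nonnegative, so
\[
\ov N^{k+1}\cdot V\ \ge\ \delta\,n_{v_0}\int_{V(\IC)}|g_{\chi_0}|\,c_1(\ov N)^k .
\]
Keeping one term of $c_1(\ov N)^k$ and using weak continuity, we obtain
\[
\liminf_{\eta\to0}\ov N^{k+1}\cdot V\ \ge\ n_{v_0}J\,\delta^{b+1}.
\]
The limit of $N^k\cdot V$ as $\eta\to0$ is positive by (\ref{full}). It is $O(\delta^b)$ because $Q^{a+1}=0$. Zhang's inequality therefore gives a constant $c>0$, independent of $\delta$, with
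\[
\liminf_{\eta\to0}\ess_V(h_{\ov N})\ge c\,\delta .
\]
But (\ref{approx}) and the density of the sets $\Sigma_j$ give $\ess_V(h_{\ov N})\le C_1\delta^2+O(\eta)$. For small $\delta$ this is a contradiction, and (\ref{radial}) is proved.

On a small ball $U\subset V^\circ$ we have $\gamma=(w+\bar w)/2$, where $w$ is holomorphic and $dw=\zeta$. By (\ref{radial}), $\gamma$ is a smooth section of the holomorphic subbundle $\zeta(F)$ of a trivial bundle. Hence $\bar\partial\gamma$ takes values in $\zeta(F)$ as well, which means that
\[
\ov{\zeta(T_xV)}\subset\zeta(F_x)\subset\zeta(T_xV).
\]
The outer spaces have equal dimension, so all three coincide. Thus $x\mapsto\zeta(T_xV)$ is a holomorphic map to the Grassmannian of $b$-planes that equals its own conjugate. It is therefore constant on $U$. By (\ref{span}), $\dim\zeta(\Lie G')=b$, and so $r_q(G')\le a+b=k$. This is (\ref{goal}). \epf

\subsection{Proof of Theorem \ref{main}}
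\label{sPM}
Let $f^*$ and $f_X$ be the maps induced by $f$ on $M_\IR$ and on $X$. For $\rho>0$ let $M_\rho\subset M_\IR$ be the real spectral subspace of $f^*$ for the eigenvalues of modulus $\rho$. Let $\varpi_\rho\in\IR[f_X]$ be the spectral projector for the eigenvalues of modulus $\rho^{1/2}$, and put $Q_\rho=\varpi_\rho^*L$. Choose bases $\ell_{\rho,j}$ of the spaces $M_\rho$.

By the Jordan decomposition, $f_X^{n*}L\approx\sum_\rho\rho^nQ_\rho$ as hermitian forms. Likewise, the transition matrices in both directions between the bases $f^{n*}e_i$ and $\rho^n\ell_{\rho,j}$ of $M_\IR$ have polynomially bounded entries. Heights and mixed degrees are seminorms in the characters. Therefore
\begin{equation}
\label{hfn}
h\circ f^n\approx\sum_\rho\rho^n\Bigl(\sum_jh_{\ell_{\rho,j}}+\hh_{Q_\rho}\circ\pi\Bigr)
\end{equation}
uniformly on $G(\Qb)$, and
\begin{equation}
\label{dfn}
(f^{n*}H)^k\cdot V\approx\Bigl(\sum_\rho\rho^n\Bigl(\sum_jD(\ell_{\rho,j})+Q_\rho\Bigr)\Bigr)^k\cdot V .
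\end{equation}
Consider the gauges
\[
q_t=\Bigl(\bigoplus_{\rho\ge t}M_\rho,\ \sum_{\rho\ge t}Q_\rho\Bigr).
\]
The kernel of $q_t$ is $\fg_{<t}$, so $r_{q_t}=r_t$.

\medskip
i) Expand (\ref{dfn}) into products of elementary classes. Consider a nonzero product whose factors have multipliers $t_1\ge\dots\ge t_k$. The forms of its first $i$ factors vanish on $\fg_{<t_i}$. By Lemma \ref{mixed} b), $r_{t_i}(V)\ge i$, that is, $t_i\le\mu_i$.

Conversely, take a point $x$ at which all the ranks $r_t(V)$ are attained. The form of each elementary class in (\ref{dfn}) is a sum of squared moduli of linear forms. The linear forms with multiplier at least $t$ span the annihilator of $\fg_{<t}$. Selecting from them in decreasing order of multipliers, we get a basis of $(T_xV)^*$ with multipliers $\mu_1,\dots,\mu_k$. By Lemma \ref{mixed} a) the corresponding product is positive. With Proposition \ref{reduce} this proves i).

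\medskip
ii) We first check that $q_t$ is admissible for $t\ge1$. Given $\rho\ge t$, choose a real polynomial $\Pi$ such that $\Pi(f^*)$ is the spectral projector onto $M_\rho$ and $\Pi(f_X)=\varpi_{\rho^2}$. Since $p_{f^*\ell}=p_\ell\circ f_X$, every $\ell\in M_\rho$ satisfies
\[
p_\ell^2=(p_\ell\circ\varpi_{\rho^2})^2\lesssim\hh_{Q_{\rho^2}} .
\]
As $\rho^2\ge\rho\ge t$, admissibility follows.

Take $t>\nu$ such that no multiplier lies in $(\nu,t)$. Then $r_t(V)=r_t(G_V)$. By (\ref{hfn}),
\[
h\circ f^n\le n^C\nu^n(R_nh_{q_t}+h),\qquad R_n=\max\{1,(\rho_1/\nu)^n\}.
\]
The upper bound now follows from Theorem \ref{bog} i).

The lower bound is trivial if $\nu=1$. If $\nu>1$, then $r_\nu(V)<r_\nu(G_V)$, and (\ref{hfn}) gives $h\circ f^n\ge n^{-C}\nu^nh_{q_\nu}$. We conclude by Theorem \ref{bog} ii).

\medskip
iii) This follows from i), ii) and Proposition \ref{reduce}. \epf

\section{Subvarieties of maximal growth}
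\label{sMax}

We now determine when (\ref{hKS}) holds. Let $f$ be an isogeny and $k<d$. The proof of Theorem \ref{main} i), applied to $(f^{n*}H)^jH^{d-j}\cdot G$, gives $\lambda_j(f)=\rho_1\cdots\rho_j$. For tori this is the theorem of Favre--Wulcan \cite{FW} and Lin \cite{Lin}. So the right side of (\ref{hKS}) equals $\rho_1\cdots\rho_k\max\{1,\rho_{k+1}\}$.

\begin{cor}
\label{crit}
Equality (\ref{hKS}) holds if and only if
\begin{align*}
r_t(V)&=\min\{k,r_t(G)\}&&\text{for all }t\le1,\\
\min\{r_t(V)+1,\,r_t(G_V)\}&=\min\{k+1,r_t(G)\}&&\text{for all }t>1.
\end{align*}
\end{cor}

\pf
If $r_t(V)=r_t(G_V)$ for some $t$, then the same holds for all larger $t$. Hence the number of entries $\ge t$ in the list $\mu_1,\dots,\mu_k,\nu$ is $r_t(V)+1$ for $t\le1$, and $\min\{r_t(V)+1,r_t(G_V)\}$ for $t>1$. For the list $\rho_1,\dots,\rho_k,\max\{1,\rho_{k+1}\}$ the corresponding numbers are $\min\{k,r_t(G)\}+1$ and $\min\{k+1,r_t(G)\}$. The first count never exceeds the second. So the two lists have the same product exactly when the counts agree for all $t$. \epf

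Recall that $V$ is {\em geometrically nondegenerate} if $\dim V/B=\min\{k,\dim G/B\}$ for all semiabelian subvarieties $B$.

\begin{cor}
\label{nondeg}
If $1\le k<d$ and $V$ is geometrically nondegenerate, then (\ref{hKS}) holds for every isogeny $f$. This applies to

a) every proper positive dimensional subvariety of a simple abelian variety;

b) every curve not contained in a translate of a proper semiabelian subvariety;

c) every hypersurface with finite stabilizer.
\end{cor}

\pf
Taking $B=G_V$ shows that $G_V=G$. Lemma \ref{rank} gives $r_t(V)=\min\{k,r_t(G)\}$ for all $t$. Now apply Corollary \ref{crit}. \epf

\begin{cor}
\label{mono}
Let $f$ be a monomial map of $\Gm^d$ whose matrix has irreducible characteristic polynomial with Galois group $S_d$. Then $\lambda_k(f;V)=\lambda_k(f)$ for every $V$ of dimension $k<d$. If $V$ is not a torsion coset, then (\ref{hKS}) holds. If it is one, then $\alpha_{k+1}(f;V)=\lambda_k(f)$.
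\end{cor}

\pf
Choose eigencoordinates on $\fg$ that are Galois conjugate to one another. The Pl\"ucker coordinates of the Lie algebra of a subtorus $B$ are then permuted transitively, up to sign, by the Galois group. So none of them vanishes, and $r_t(B)=\min\{\dim B,r_t(G)\}$. Since $\dim V/B+\dim B\ge k$, Lemma \ref{rank} gives $r_t(V)=\min\{k,r_t(G)\}$. Hence $\mu_i=\rho_i$. Taking $B=G_V$, we find that $\nu=\max\{1,\rho_{k+1}\}$ if $\dim G_V>k$, and $\nu=1$ otherwise. \epf

For other maps, (\ref{hKS}) can fail for subvarieties that lie in no proper coset. In $\Gm^4$ take
\[
f(x,y,z,w)=(x^7,y^5,z^3,w^2),\qquad V=\{y=x+1,\ z=x+3\}.
\]
The surface $V$ lies in no proper coset and contains $P=(2,3,5,7)$. Along the orbit of $P$, the ratio of any two distinct monomials tends to $0$ or $\infty$. So this orbit, and with it the orbit of $V$, is Zariski dense. Here $(\mu_1,\mu_2,\nu)=(7,2,5)$. Thus $\alpha_3(f;V)=70$, whereas $\lambda_3(f)=105$.

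\appendix
\section{Maps with a translation part}
\label{aA}

Every dominant morphism $G\to G$ has the form $f(x)=\varphi(x)+a$, where $\varphi$ is an isogeny. Let $G_1$ be the identity component of $\ker(\varphi-1)^d$. Looking at Lie algebras, we see that $G=G_1+(\varphi-1)G$. So we can write
\[
a=a_1+(\varphi-1)b,\qquad a_1\in G_1(\Qb),\quad b\in G(\Qb).
\]

\begin{thm}
Theorem \ref{main} holds for $f$ and $V$, where $\mu_i$ and $\nu$ are the multipliers of $V+b$ with respect to $\varphi$. Corollary \ref{nondeg} holds for $f$ as well.
\end{thm}

\pf
We have $f^n(x)=\varphi^n(x+b)+b_n$, where
\[
b_n=-b+\sum_{j<n}\varphi^ja_1=-b+\sum_{i<d}\binom{n}{i+1}(\varphi-1)^ia_1 .
\]
Since $h(x\pm y)\le2h(x)+2h(y)$, the height $h(b_n)$ grows at most polynomially, and
\[
1+h(f^n(x))\approx1+h(\varphi^n(x+b))
\]
uniformly in $x$. Translations preserve the numerical class of $H$. The first assertion now follows from Proposition \ref{reduce} and Theorem \ref{main}. The second follows because $\lambda_j(f)=\lambda_j(\varphi)$ and geometric nondegeneracy is invariant under translation. \epf

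\section{Proofs of two standard facts}
\label{aB}

\noindent\textbf{Proof of Proposition \ref{reduce}.}

The identity of $G$ is a birational map between $Y$ and the standard compactification, and it is regular on $G$ in both directions. On the normalization of its graph, suitable multiples of $mH-E$ and $mE-H$ therefore have no base points in $G$ when $m$ is large. It follows that the degrees of subvarieties of $G$ with respect to $E$ and $H$ agree up to a bounded factor. This is the first assertion.

It also follows that $h_{\ov E}\sim1+h$ on $G(\Qb)$, since the height of an arithmetically ample bundle is bounded below by a positive constant. The bundle $f^{n*}\ov E$ is nef, and it has positive degree on $V$ because $f$ is finite. Zhang's inequalities for this bundle give the second assertion. \epf

\noindent\textbf{Proof of Lemma \ref{bezout}.}

Choose subvarieties $V=V_k\subset V_{k+1}\subset\dots\subset V_d=G$ with $\dim V_i=i$. For some $m$ there are sections $s_i$ of $mH$ that vanish on $V_i$ but not on $V_{i+1}$. After multiplying them by a positive integer and enlarging $c_0$, we may assume that they have norm at most $1$ at all places. None of these choices depends on $\ov N$. By (\ref{ind}),
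\[
m\,\ov N^{k+1}\ov H^{i+1-k}\cdot V_{i+1}\ \ge\ \ov N^{k+1}\ov H^{i-k}\cdot V_i ,
\]
because the other components of $\operatorname{div}(s_i|_{V_{i+1}})$ contribute nonnegatively. Combining these inequalities for $k\le i<d$ proves the lemma. \epf

\begin{thebibliography}{99}

\bibitem{AD} F. Amoroso and S. David, Minoration de la hauteur normalis\'ee dans un tore, {\em J. Inst. Math. Jussieu} 2 (2003).

\bibitem{Ax} J. Ax, Some topics in differential algebraic geometry I: Analytic subgroups of algebraic groups, {\em Amer. J. Math.} 94 (1972).

\bibitem{CL} A. Chambert-Loir, Points de petite hauteur sur les vari\'et\'es semi-ab\'eliennes, {\em Ann. Sci. \'Ecole Norm. Sup.} 33 (2000).

\bibitem{CT} A. Chambert-Loir and A. Thuillier, Mesures de Mahler et \'equidistribution logarithmique, {\em Ann. Inst. Fourier} 59 (2009).

\bibitem{CVV} S. Checcoli, F. Veneziano and E. Viada, A sharp Bogomolov-type bound, arXiv:1605.05198.

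\bibitem{DGHLS} N.-B. Dang, D. Ghioca, F. Hu, J. Lesieutre and M. Satriano, Higher arithmetic degrees of dominant rational self-maps, arXiv:1906.11188.

\bibitem{DP} S. David and P. Philippon, Sous-vari\'et\'es de torsion des vari\'et\'es semi-ab\'eliennes, {\em C. R. Acad. Sci. Paris} 331 (2000).

\bibitem{FW} C. Favre and E. Wulcan, Degree growth of monomial maps and McMullen's polytope algebra, {\em Indiana Univ. Math. J.} 61 (2012).

\bibitem{Ga} A. Galateau, Une minoration du minimum essentiel sur les vari\'et\'es ab\'eliennes, arXiv:0807.0171.

\bibitem{Ha} P. Habegger, On the bounded height conjecture, {\em Int. Math. Res. Not.} (2009).

\bibitem{HS} F. Hu and J. Song, Height growth of rational self-maps, arXiv:2610.33570.

\bibitem{KS1} S. Kawaguchi and J. H. Silverman, On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties, {\em J. Reine Angew. Math.} 713 (2016).

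\bibitem{KS2} S. Kawaguchi and J. H. Silverman, Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties, {\em Trans. Amer. Math. Soc.} 368 (2016).

\bibitem{Ki} J. Kirby, The theory of the exponential differential equations of semiabelian varieties, {\em Selecta Math.} 15 (2009).

\bibitem{Ku1} L. K\"uhne, The bounded height conjecture for semiabelian varieties, {\em Compos. Math.} 156 (2020).

\bibitem{Ku2} L. K\"uhne, Points of small height on semiabelian varieties, {\em J. Eur. Math. Soc.} 24 (2022).

\bibitem{La} R. Lazarsfeld, {\em Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{Lin} J.-L. Lin, Pulling back cohomology classes and dynamical degrees of monomial maps, {\em Bull. Soc. Math. France} 140 (2012).

\bibitem{LY} W. Luo and J. Yu, Geometric Bogomolov conjecture for semiabelian varieties, arXiv:2505.07193.

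\bibitem{MS} Y. Matsuzawa and K. Sano, Arithmetic and dynamical degrees of self-morphisms of semi-abelian varieties, {\em Ergodic Theory Dynam. Systems} 40 (2020).

\bibitem{Si} J. H. Silverman, Dynamical degree, arithmetic entropy, and canonical heights for dominant rational self-maps of projective space, {\em Ergodic Theory Dynam. Systems} 34 (2014).

\bibitem{So} J. Song, A high-codimensional Yuan's inequality and its application to higher arithmetic degrees, arXiv:2306.11591.

\bibitem{SUZ} L. Szpiro, E. Ullmo and S. Zhang, \'Equir\'epartition des petits points, {\em Invent. Math.} 127 (1997).

\bibitem{Ul} E. Ullmo, Positivit\'e et discr\'etion des points alg\'ebriques des courbes, {\em Ann. of Math.} 147 (1998).

\bibitem{Z1} S. Zhang, Positive line bundles on arithmetic varieties, {\em J. Amer. Math. Soc.} 8 (1995).

\bibitem{Z2} S. Zhang, Small points and adelic metrics, {\em J. Algebraic Geom.} 4 (1995).

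\bibitem{Z3} S. Zhang, Equidistribution of small points on abelian varieties, {\em Ann. of Math.} 147 (1998).

\end{thebibliography}

\end{document}
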